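\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\nxt}{\mathit{next}}

\title{Characterising Strongly Stable Matchings by Copying Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a bipartite graph with $n$ vertices and $m$ edges in which every vertex
ranks its neighbours, possibly with ties. A matching is \emph{strongly stable} if
no edge offers one of its endpoints a better partner and the other a partner at
least as good. Ghosal, Kunysz and Paluch showed that all strongly stable matchings
are represented by a partial order with $O(m)$ elements, which can be built in
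$O(nm)$ time. We give a short, self-contained proof of this theorem. We replace
every edge by $n$ copies and obtain an instance without ties, whose stable
matchings realise every class of strongly stable matchings. The partial order is
then found by one run of the classical linear-time rotation algorithm, followed by
one computation of strongly connected components.
\end{abstract}

\section{Introduction}

In the strongly stable matching problem we are given a bipartite graph
$G=(A\cup B,E)$ with $n$ vertices and $m$ edges. The vertices of $A$ are called
men and those of $B$ women. Every vertex $v$ has a preference list $L_v$, which
divides its edges into \emph{ties} and orders the ties from best to worst. Any
partner is better than none. An edge \emph{blocks} a matching if switching to it
would benefit one of its endpoints and would not harm the other. A matching that
no edge blocks is \emph{strongly stable}. For two such matchings, $M$
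\emph{dominates} $N$ if no man prefers $N$ to $M$. Matchings that dominate each
other are \emph{equivalent}, and by a \emph{class} we mean a class of this
equivalence.

A strongly stable matching need not exist. Polynomial algorithms that find one or
report its absence are due to Irving \cite{Irving} and Manlove \cite{Man99}, and
Kavitha, Mehlhorn, Michail and Paluch \cite{KMMP} reduced the time to $O(nm)$.
Manlove \cite{Man02} proved that the classes form a distributive lattice. The
question of characterising all strongly stable matchings, raised by Gusfield and
Irving \cite{GI}, was answered by Ghosal, Kunysz and Paluch as follows. A
\emph{maximal sequence} of strongly stable matchings consists of one matching from
each class of a maximal chain in the dominance order.

\begin{theorem}[\cite{GKP}]\label{main}
In $O(nm)$ time one can either establish that $G$ has no strongly stable matching,
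or construct a maximal sequence of strongly stable matchings and a partial order
$\Pi$ with at most $m$ elements, whose down-sets are in one-to-one correspondence
with the classes. Inclusion of down-sets corresponds to dominance. All strongly
stable matchings can be generated from $\Pi$ with polynomial delay.
\end{theorem}

As usual, the order is given by an acyclic digraph with $O(m)$ arcs whose
reachability relation it is.

The proof in \cite{GKP} computes the two extreme matchings by the algorithm of
\cite{KMMP} and then walks from one to the other. It maintains a graph of
dependencies and a graph of candidate edges, and it prunes the latter whenever
Hall's condition fails. Its time bound rests on the level-maximal matchings of
\cite{KMMP} and on dynamic maintenance of strongly connected components. Later
work builds on this result \cite{Kun16} or adapts the same scheme to super-stable
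matchings \cite{HG}. We know of no other proof of the $O(nm)$ bound.

In this paper we prove Theorem~\ref{main} without any of these tools, by a
reduction to the problem without ties. Breaking the ties arbitrarily does not
work. On a path with three edges and all vertices indifferent, the only strongly
stable matching is the perfect one, and it is lost if both ties are broken in
favour of the middle edge. Our main observation, Lemma~\ref{lift}, is that no
class is lost if every edge is first replaced by $n$ copies that men and women
rank in opposite orders. Strong stability then amounts to two implications per
edge, which we add to the classical representation of the new instance. The
running time is $O(nm)$ because this instance has $nm$ edges. We rely only on
textbook algorithms: those of Gale and Shapley \cite{GS} and Gusfield \cite{Gus}
for instances without ties, and that of Tarjan \cite{Tarjan}. Since we apply the
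first two to graphs with parallel edges, we reprove them in the Appendix.

Several ingredients are borrowed. Kavitha \cite{Kav14,Kav20} used many levels of
proposals to force a maximum matching, and the augmenting path argument in
Lemma~\ref{lift} follows hers. In her construction the level overrides the
original preferences, whereas here it acts only within a tie. Parallel copies of
edges were used by Yokoi \cite{Yokoi} and Cs\'aji \cite{Csaji} to approximate
largest weakly stable matchings. Our sets $P(M)$ and blocks adapt the $P$-sets and
minimal differences of \cite{GI}. Descriptions of stability by implications appear
in \cite{Feder,FIM}, and our two implications correspond to the linear constraints
of \cite{Kun18}. Sublattices of stable matchings are described by adding arcs to
the rotation poset in \cite{GMRV}, and Scott \cite{Scott} represented super-stable
matchings by grouping the rotations of a tie-broken instance.

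\section{Preliminaries}

Throughout the paper we allow parallel edges. We assume that no vertex is
isolated, so $n\le 2m$. In an edge $(a,b)$ the man is written first.

Let $d_v$ be the number of ties on $L_v$. We write $\rk_v(e)=k$ if $e$ lies in the
$k$-th of them. For a matching $M$ we put $\rk_M(v)=\rk_v(e)$ if $e\in M$ is
incident to $v$, and $\rk_M(v)=d_v+1$ if $v$ is free. A smaller rank is preferred.
Thus $e=(a,b)$ blocks $M$ if
\[
\rk_a(e)\le \rk_M(a) \quad\text{and}\quad \rk_b(e)\le \rk_M(b)
\]
and at least one inequality is strict. If both are equalities, we call $e$
\emph{tight} for $M$. In an instance without ties, strong stability is ordinary
stability.

\begin{theorem}[\cite{GS}]\label{gs}
An instance without ties has a stable matching that dominates all stable matchings
and one that is dominated by all of them. Both can be found in time linear in the
number of edges.
\end{theorem}

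The next lemma is known \cite{Man02}, and we include its short proof.

\begin{lemma}\label{opp}
Let $M$ and $N$ be strongly stable. Let $V_M$ be the set of vertices that prefer
$M$ to $N$, and $V_N$ the set of those that prefer $N$ to $M$. Then each of $M$
and $N$ matches $V_M$ perfectly with $V_N$.
\end{lemma}

\begin{proof}
A vertex of $V_M$ is matched in $M$. Its partner lies in $V_N$, as otherwise their
edge would block $N$. So $M$ maps $V_M$ injectively into $V_N$. Symmetrically, $N$
maps $V_N$ injectively into $V_M$. Hence both maps are bijections.
\end{proof}

In particular, $M$ and $N$ match the same vertices, and $M$ dominates $N$ if and
only if no woman prefers $M$ to $N$. So $M$ and $N$ are equivalent exactly when
they give every vertex the same rank. Let $T(M)$ be the graph of the tight edges,
on the vertices matched by $M$. Whether a matching is strongly stable depends only
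on its ranks, which gives:

\begin{observation}\label{class}
The class of a strongly stable matching $M$ is the set of perfect matchings of
$T(M)$.
\end{observation}

\section{Construction of the auxiliary graph $G^*$}

In this section we define an instance $G^*$ without ties. It has the same vertices
as $G$. Every edge of $G$ is replaced by $n$ parallel copies, which have
\emph{levels} $1,\dots,n$. A vertex compares two copies as follows.
\begin{itemize}
\item Copies of edges from different ties are ordered as in $G$.
\item Within a tie, men prefer lower levels and women prefer higher levels.
\item Copies from the same tie with the same level are ordered arbitrarily.
\end{itemize}
Forgetting the levels turns a matching $N^*$ of $G^*$ into a matching $N$ of $G$,
called its \emph{projection}.

\begin{lemma}\label{lift}
Every class of strongly stable matchings of $G$ contains the projection of a
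stable matching of $G^*$.
\end{lemma}

\begin{proof}
Let $M$ be strongly stable, and let $T^*$ be the subinstance of $G^*$ formed by
all copies of the edges of $T(M)$. By Theorem~\ref{gs} it has a stable matching
$N^*$. We claim that the projection $N$ is a perfect matching of $T(M)$.

Suppose not. Since $M$ is perfect in $T(M)$, this graph contains an augmenting
path $a_0,b_1,a_1,\dots,b_k,a_k,b_{k+1}$, where $a_0$ and $b_{k+1}$ are free in
$N$ and $(a_j,b_j)\in N$ for $1\le j\le k$. Let $\ell_j$ be the level of
$(a_j,b_j)$ in $N^*$, and put $\ell_0=n+1$ and $\ell_{k+1}=0$. This sequence falls
by $n+1$ in $k+1\le n$ steps, so $\ell_j>\ell>\ell_{j+1}$ for some $j$ and some
$\ell\in\{1,\dots,n\}$. Now $a_j$ is free or has a level above $\ell$, and
$b_{j+1}$ is free or has a level below $\ell$. In $T(M)$ all edges at a vertex lie
in one tie. So the copy of $(a_j,b_{j+1})$ of level $\ell$ blocks $N^*$ in $T^*$,
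a contradiction.

Thus $N$ lies in the class of $M$. It remains to see that $N^*$ is stable in all
of $G^*$. An edge $e$ outside $T(M)$ is neither tight nor blocking for $M$, so it
has an endpoint $v$ with $\rk_N(v)=\rk_M(v)<\rk_v(e)$. This vertex prefers its
edge in $N^*$ to every copy of $e$.
\end{proof}

Some stable matchings of $G^*$ may have projections that are not strongly stable.
The implications of the next section will exclude them.

\section{Basic representation}

Everything in this section holds for an arbitrary instance, and we will apply it
to both $G$ and $G^*$.

For every vertex $v$ and $0\le k\le d_v$ we place a \emph{mark} $(v,k)$ on $L_v$,
just after the first $k$ ties. Picture each man walking down his list, and each
woman walking up hers, until they reach their ranks in a matching $M$. The set of
marks that they pass is
\[
P(M)=\{(a,k): a\in A,\ \rk_M(a)>k\}\ \cup\ \{(b,k): b\in B,\ \rk_M(b)\le k\}.
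\]
The marks $(a,0)$ are always passed, and we merge them into one mark $\top$. The
marks $(b,0)$ are never passed, and we merge them into one mark $\bot$. The set
$P(M)$ determines all ranks. By Lemma~\ref{opp}, a strongly stable matching $M$
dominates another one $N$ if and only if $P(M)\subseteq P(N)$.

For an edge $e=(a,b)$ with $\rk_a(e)=i$ and $\rk_b(e)=j$, the marks at which $a$
and $b$ enter and leave the ties containing $e$ are
\[
\begin{aligned}
\In_a(e)&=(a,i-1), & \Out_a(e)&=(a,i),\\
\In_b(e)&=(b,j),   & \Out_b(e)&=(b,j-1).
\end{aligned}
\]
So $\rk_M(v)=\rk_v(e)$ exactly when $P(M)$ contains $\In_v(e)$ but not
$\Out_v(e)$.

\begin{definition}
The digraph $D(G)$ has the marks as its vertices. It has arcs $\bot\to p\to\top$
for every mark $p$, arcs $\Out_v(e)\to\In_v(e)$ for every edge $e$ and endpoint
$v$, and for every edge $e=(a,b)$ the two \emph{stability arcs}
\[
\In_a(e)\to\In_b(e), \qquad \Out_a(e)\to\Out_b(e).
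\]
A set of marks is \emph{closed} in a digraph if it contains $\top$, does not
contain $\bot$, and no arc leaves it.
\end{definition}

\begin{lemma}\label{closed}
A matching $M$ is strongly stable if and only if $P(M)$ is closed in $D(G)$.
\end{lemma}

\begin{proof}
Only stability arcs can leave $P(M)$. Let $e$, $i$ and $j$ be as above. The first
arc of $e$ leaves $P(M)$ exactly when $\rk_M(a)\ge i$ and $\rk_M(b)>j$. The second
does so exactly when $\rk_M(a)>i$ and $\rk_M(b)\ge j$. These are the two ways in
which $e$ can block $M$.
\end{proof}

\begin{definition}
For marks $p$ and $q$ we write $p\equiv q$ if, for every strongly stable $N$, the
set $P(N)$ contains both or neither of them. The equivalence classes of $\equiv$
are called \emph{blocks}.
\end{definition}

\begin{lemma}\label{edge}
If $e=(a,b)$ belongs to a strongly stable matching $M$, then
$\In_a(e)\equiv\In_b(e)$ and $\Out_a(e)\equiv\Out_b(e)$.
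\end{lemma}

\begin{proof}
For every strongly stable $N$, Lemma~\ref{opp} gives
\begin{align*}
\In_a(e)\notin P(N) &\iff a\in V_N \iff b\in V_M \iff \In_b(e)\notin P(N),\\
\Out_a(e)\in P(N)   &\iff a\in V_M \iff b\in V_N \iff \Out_b(e)\in P(N). \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{rep}
A set $Y$ of marks equals $P(M)$ for some strongly stable matching $M$ if and only
if $Y$ is closed in $D(G)$ and is a union of blocks.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{closed} and the definition of blocks.

Conversely, let $Y$ be a closed union of blocks. Because of the arcs
$\Out_v(e)\to\In_v(e)$, the marks of $Y$ on $L_v$ form an initial part of the walk
of $v$, which ends at some rank $r(v)\in\{1,\dots,d_v+1\}$. By Lemma~\ref{closed}
it suffices to find a matching with ranks $r$.

We leave the vertices with $r(v)=d_v+1$ free. Every other vertex $v$ enters its
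tie number $r(v)$ at a mark $p_v\in Y$ and leaves it at a mark $q_v\notin Y$. We
divide these vertices into groups, putting $u$ and $v$ together if
$p_u\equiv p_v$ and $q_u\equiv q_v$.

Consider a group $U$ and a vertex $v\in U$. As $Y$ is a union of blocks,
$p_v\not\equiv q_v$. So for some strongly stable $N$ the set $P(N)$ contains
exactly one of these two marks, necessarily $p_v$. Then for every $u\in U$ it
contains $p_u$ but not $q_u$, that is, $\rk_N(u)=r(u)$. Let $e$ be the edge of $N$
at $u\in U$, and let $w$ be its other endpoint. By Lemma~\ref{edge},
\[
\In_w(e)\equiv p_u\in Y \quad\text{and}\quad \Out_w(e)\equiv q_u\notin Y.
\]
Hence $\In_w(e)=p_w$ and $\Out_w(e)=q_w$, and so $w\in U$. Thus $N$ contains a
perfect matching of $U$ with ranks $r$. The union of these matchings over all
groups is the matching we need.
\end{proof}

So it remains to find the blocks. Without ties they are, apart from the blocks of
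$\top$ and $\bot$, the sets of marks passed in the individual rotations of Irving
and Leather \cite{IL}. Gusfield's algorithm for listing the rotations therefore
gives the following (see the Appendix).

\begin{theorem}[\cite{Gus,GI}]\label{gus}
The blocks of an instance without ties can be computed in time linear in the
number of edges.
\end{theorem}

\section{A Maximal Sequence of Strongly Stable Matchings}

In this section we compute the blocks of $G$, in an order that yields a maximal
sequence. Let $K$ be the set of marks of $G$. We identify $(v,k)\in K$ with the
mark of $G^*$ that comes just after all copies from the first $k$ ties of $L_v$.
Then every matching $N^*$ of $G^*$ and its projection $N$ satisfy
\begin{equation}\label{proj}
P(N)=P(N^*)\cap K.
\end{equation}

\begin{figure}[ht]
\emph{Algorithm}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Construct $G^*$ and compute its blocks by Theorem~\ref{gus}.
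\item Let $Q$ be the digraph on the marks of $G^*$ consisting of $D(G^*)$, a
      directed cycle through each block of $G^*$, and $D(G)$.
\item Compute the strongly connected components $C_0,\dots,C_t$ of $Q$, numbered
      so that no arc leads to a component with a larger number.
\item If $t=0$, report that $G$ has no strongly stable matching. Otherwise output
      the nonempty sets $C_j\cap K$, in order, as $\rho_0,\dots,\rho_{z+1}$.
\end{enumerate}
\caption{Computing the blocks of $G$}
\end{figure}

\subsection{Correctness of Algorithm}

\begin{lemma}\label{Q}
The closed sets of $Q$ are the sets $P(N^*)$, where $N^*$ is a stable matching of
$G^*$ with a strongly stable projection. Their intersections with $K$ are exactly
the sets $P(M)$, where $M$ is strongly stable in $G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{rep} applied to $G^*$, a set is closed under $D(G^*)$ and the
cycles if and only if it is $P(N^*)$ for a stable $N^*$. By (\ref{proj}) and
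Lemma~\ref{closed}, no arc of $D(G)$ leaves this set if and only if the projection
of $N^*$ is strongly stable. The second statement now follows from (\ref{proj})
and Lemma~\ref{lift}.
\end{proof}

\begin{theorem}\label{correct}
The instance $G$ has a strongly stable matching if and only if $t>0$. In that case
$\rho_0,\dots,\rho_{z+1}$ are the blocks of $G$, and there is a maximal sequence
$M_0,\dots,M_z$ with $P(M_i)=\rho_0\cup\dots\cup\rho_i$.
\end{theorem}

\begin{proof}
The arcs $\bot\to p\to\top$ force $\top\in C_0$ and $\bot\in C_t$. Every closed
set of $Q$ is a union of components, and $C_0\cup\dots\cup C_j$ is closed for each
$j<t$. So $Q$ has a closed set if and only if $t>0$, and two marks are separated
by a closed set if and only if they lie in different components. By Lemma~\ref{Q}
this proves the claims about existence and about blocks.

For $0\le i\le z$, let $C_j$ be the component containing $\rho_i$. Then $j<t$, so
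$C_0\cup\dots\cup C_j=P(N_i^*)$ for a matching $N_i^*$ as in Lemma~\ref{Q}. Let
$M_i$ be its projection. For every strongly stable $M$, the set $P(M)$ is a union
of blocks that includes $\rho_0$ and avoids $\rho_{z+1}$. Hence no class can be
added to the chain $M_0,\dots,M_z$.
\end{proof}

\subsection{Running Time of Algorithm}

\begin{theorem}\label{time}
Algorithm runs in $O(nm)$ time. If $t>0$, then $z\le m$, and $M_0,\dots,M_z$ can
be listed within the same time.
\end{theorem}

\begin{proof}
The graph $G^*$ has $nm$ edges, and its lists can be written out tie by tie and
level by level. So steps 1 and 2 take $O(nm)$ time and $Q$ has size $O(nm)$.
Step~3 is linear in this size \cite{Tarjan}.

For $1\le i\le z$ the matchings $M_{i-1}$ and $M_i$ are not equivalent, so
$\rho_i$ contains a mark $(a,k)$ with $a\in A$ and $k\ge1$. There are at most $m$
such marks. To list the matchings, scan $C_0,C_1,\dots$ and keep for every man the
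last mark passed on his list in $G^*$. His edge in $N_i^*$ is the one that follows
this mark, if there is one. The scan takes $O(nm)$ time, and writing down each
$M_i$ takes $O(n)$.
\end{proof}

\section{Rotations}

Suppose that $G$ has a strongly stable matching. We call the blocks
$\rho_1,\dots,\rho_z$ \emph{rotations}, since $\rho_i$ records how the ranks
change between $M_{i-1}$ and $M_i$. Contract every block in $D(G)$, and delete
$\rho_0$, $\rho_{z+1}$ and all loops. In $O(m)$ time this gives a digraph on the
rotations with at most $4m$ arcs. As $D(G)$ is a subgraph of $Q$, every arc leads
to a rotation with a smaller index. So we obtain a partial order $\Pi$ by putting
$\rho\le\sigma$ whenever $\rho$ is reachable from $\sigma$.

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{correct} and~\ref{time} give the existence test, the maximal
sequence, and the bounds on time and size. No arc of $D(G)$ leaves $\rho_0$ or
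enters $\rho_{z+1}$. Hence the closed unions of blocks are exactly the sets
\[
Y_S=\rho_0\cup\bigcup_{\rho\in S}\rho,
\]
where $S$ is a down-set of $\Pi$. By Theorem~\ref{rep} these are the sets $P(M)$
with $M$ strongly stable. They correspond one-to-one to the classes, and inclusion
corresponds to dominance.

From $Y_S$ we read off the ranks, and so the graph of tight edges, in $O(m)$ time.
By Observation~\ref{class} its perfect matchings form the class of $S$. We list
them by branching on edges, entering a branch only if it contains a perfect
matching. We list the down-sets by deciding on $\rho_1,\dots,\rho_z$ in turn: a
rotation may always be omitted, and it may be taken if all its out-neighbours have
been. Neither search has dead ends, so the delay is polynomial.
\end{proof}

The other representation in \cite{GKP}, built there in $O(nm^2)$ time, can be read
off as well. For every edge $e=(a,b)$ that lies in a strongly stable matching, it
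contains the class of the man-optimal such matching. Let $\rho_i$ be the block of
$\In_a(e)$, and let $Y$ be the smallest set $Y_S$ that includes $\rho_i$. Every
strongly stable $N$ containing $e$ has $Y\subseteq P(N)$, so $\Out_a(e)\notin Y$.
In the proof of Theorem~\ref{rep} we may therefore use $N$ for the group of $a$,
and we obtain a matching containing $e$. So $Y$ describes the class sought. Every
$i\in\{0,\dots,z\}$ occurs: take the edge of $M_i$ at a man whose rank differs in
$M_{i-1}$, or any edge of $M_0$ if $i=0$. That representation is thus $\Pi$ with a
least element added.

\appendix
\section{Instances without ties}

Here we recall the classical arguments \cite{GS,Gus,GI}, to confirm that parallel
edges and incomplete lists do not affect them. We write $M(a)$ for the edge of $M$
at $a$.

\begin{proof}[Proof of Theorem~\ref{gs}]
As long as possible, a free man offers his best edge not yet rejected. Each woman
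keeps the best edge offered to her and rejects the others. This takes linear time.
The result is stable, because any edge that a man prefers to his outcome was
rejected by a woman who ends with a better one. No edge of a stable matching $N$
is ever rejected, because at the first such rejection the edge kept by the woman
would block $N$. So the result dominates every stable matching. Exchanging the two
sides and using Lemma~\ref{opp} gives the second matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gus}]
Let $F$ and $Z$ be the first and the second matching of Theorem~\ref{gs}, and let
$M$ be stable. Call a man $a$ \emph{active} if he prefers $M$ to $Z$. For such a
man let $s(a)$ be the first edge $e=(a,b)$ on his list with $\rk_b(e)<\rk_M(b)$.
By Lemma~\ref{opp} the edge $Z(a)$ has this property, so $s(a)$ exists and comes
no later than $Z(a)$. It comes after $M(a)$ because $M$ is stable. As $s(a)$ does
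not block $Z$, we have $\rk_Z(b)\le\rk_b(s(a))<\rk_M(b)$. By Lemma~\ref{opp}, $b$
is matched in $M$ to an active man, whom we call $\nxt(a)$.

If $M\ne Z$, the map $\nxt$ has a cycle $C$, possibly of length one. Giving every
$a\in C$ the edge $s(a)$ yields a matching $M'$ in which the men of $C$ lose and
their partners gain. This matching is stable. Indeed, if $(a,b)$ blocked it, then
$b$ would prefer this edge to her outcome in $M$. For $a\in C$ this contradicts
the choice of $s(a)$, and for $a\notin C$ the stability of $M$.

Let $N$ be stable with $P(M)\subsetneq P(N)\subseteq P(M')$. Some man has
different edges in $M$ and $N$, and every such man $a$ lies in $C$. The edge
$N(a)$ comes no earlier than $s(a)$ by Lemma~\ref{opp}, and no later because $N$
dominates $M'$. So $N(a)=s(a)$, and $\nxt(a)$ also has different edges in $M$ and
$N$. Going round $C$ we get $N=M'$.

It follows that $P(M')\setminus P(M)$ is a block. For if some stable $N$ separated
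two of its marks, then $(P(N)\cup P(M))\cap P(M')$ would be a closed union of
blocks strictly between $P(M)$ and $P(M')$. By Theorem~\ref{rep} this contradicts
the previous paragraph. Repeating the step from $F$ until we reach $Z$, we find
all blocks other than $P(F)$ and the complement of $P(Z)$, which are the blocks of
$\top$ and $\bot$.

Women only gain, so $s(a)$ can be found with a pointer that only moves down $L_a$.
We keep a path of the map $\nxt$ on a stack, and restart it from an active man
whenever the stack is empty. A man who is inactive stays so, hence one pass over
$A$ suffices for all restarts. If $\nxt$ of the top man is not on the stack, we
push him. Otherwise we pop the cycle, switch its edges and record the marks
passed. What remains on the stack is still a path, because the partners of the
remaining men have not moved. Every push is followed by a pop that moves the man
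down his list, and every mark is recorded at most once. So the total time is
linear.
\end{proof}

\end{document}
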